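\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rules}{\mathcal{R}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\FMV}{\mathit{FMV}}
\newcommand{\SDP}{\mathit{SDP}}
\newcommand{\Views}{\mathit{Views}}
\newcommand{\metafy}{\mathit{metafy}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\sg}{\mathit{sg}}
\newcommand{\open}{\mathit{open}}
\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\arrz}{\Rightarrow}
\newcommand{\arrdp}{\Rrightarrow}
\newcommand{\step}{\hookrightarrow}
\newcommand{\elim}{\rightsquigarrow}
\newcommand{\blank}{\_}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
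\newcommand{\edge}[1]{\xrightarrow{#1}}

\title{The scope of static higher-order dependency pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Static dependency pairs reduce the termination of a higher-order rewrite system to the absence of infinite chains of function calls. The method is known to be sound for \emph{accessible function passing} systems, and it is incomplete even for those.

We replace this hypothesis by \emph{positivity}, a parity condition on a graph of types that is read off the left-hand sides. Positivity is strictly weaker, and no restriction on arities is needed. For a class of patterns that includes all second-order and all $\lambda$-free ones, it is the weakest possible condition on the paths that lead to the meta-variables. We also prove that, in a positive system, every individual infinite reduction realises a static chain. This gives an exact characterisation of termination by static dependency pairs.
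\end{abstract}

\section{Introduction}

Higher-order term rewriting combines pattern matching with the simply typed $\lambda$-calculus. It models functional programs and equational reasoning with binders. A standard way to prove its termination is by \emph{dependency pairs} (DPs), which Arts and Giesl introduced for first-order rewriting~\cite{AG00} and which later grew into a modular framework~\cite{GTSF06}.

Two higher-order variants are in use. \emph{Dynamic} DPs~\cite{KR12} apply to every system, but they include collapsing pairs, which many techniques cannot handle. \emph{Static} DPs~\cite{Bla06,KISB09,SKB11} record only calls to defined symbols. Fuhs and Kop~\cite{FK18} placed both in one framework. Their main theorem on static DPs says that a non-terminating system has an infinite computable formative chain, provided that it is \emph{accessible function passing} (AFP) and satisfies a restriction on arities.

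This leaves two questions. Some hypothesis is needed, since the rule $\sy{ap}\ (\sy{lm}\ F)\ X \arrz F\ X$ has no static DPs and does not terminate. Which hypothesis is the right one? Moreover, a terminating system may have an infinite static chain. Can static DPs nevertheless characterise termination?

In this paper, we attach to the left-hand sides of a system a graph whose nodes are types and whose edges carry signs. A finite system is \emph{positive} if no cycle has an odd number of negative edges. We prove the following.
\begin{itemize}
\item \emph{Soundness} (Thm.~\ref{thm:sound}). Every non-terminating positive system has a computable, minimal, formative static chain. Arities are unrestricted. Every AFP system is positive, but not conversely.
\item \emph{Optimality} (Thm.~\ref{thm:optimal}). If a finite set of \emph{regular} paths is not positive, then some non-terminating system that uses only these paths has no static DPs at all. All paths in second-order or $\lambda$-free left-hand sides are regular.
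\item \emph{Completeness} (Thm.~\ref{thm:realised}). In a positive system, every infinite reduction \emph{realises} a static chain: the chain follows a sequence of steps, each of which creates the head symbol of the next. So the system terminates if and only if no chain is realised.
\end{itemize}
These results have two limits. Optimality is relative to conditions that, like AFP, inspect the paths to the meta-variables, and for irregular paths we prove only that positivity suffices. Also, being realised is a global property of a chain, and we do not claim that a realised chain is minimal.

\paragraph{Related Work.}
Early static approaches require plain function passing~\cite{KISB09,SKB11}. AFP weakens this by means of the accessible arguments of~\cite{BJO02,Bla16}. The published version~\cite{FK19} of the static part of~\cite{FK18} relaxes the arity restriction to \emph{properly applied} systems. Guo, Hagens, Kop and Vale~\cite{GHKV24} drop it for constrained systems without $\lambda$, by padding both sides of a DP with fresh arguments; we use their padding. An innermost version of their framework is given in~\cite{FGK25}. Kusakari~\cite{Kus18} and Blanqui, Genestier and Hermant~\cite{BGH19} treat richer type systems under semantic accessibility hypotheses. To our knowledge, no earlier syntactic hypothesis for static DPs has been shown to be necessary, and completeness was known only under additional conditions on the pairs~\cite{FK18}.

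The model for our criterion is Mendler's theorem~\cite{Men91} that a $\lambda$-calculus with recursive type equations is strongly normalising exactly when the equations are positive. His condition already allows even cycles through mutually recursive types, and our counterexample adapts his self-application. The new issues are nested patterns, binders, partial applications and arbitrary recursion. Our fixed point construction follows the argument that logic programs without odd negative cycles have stable models~\cite{Fag94}. Our treatment of applied bound variables is inspired by the use of tests in biorthogonality (see, e.g.,~\cite{LS05}). Labelling symbols by their origin is classical, as in finite family developments~\cite{Oos97}, and first-order DPs are traced through reductions in~\cite{MS11}.

\smallskip
Sec.~\ref{sec:prelim} recalls the rewriting formalism and static DPs. Sec.~\ref{sec:positive} defines positivity, Sec.~\ref{sec:main} gives the main results, and Sec.~\ref{sec:concl} concludes. Where the text has only a proof sketch, the appendix has the full proof.

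\section{Preliminaries}\label{sec:prelim}

\subsection{Higher-order term rewriting using AFSMs}

We use the \emph{algebraic functional systems with meta-variables} (AFSMs) of~\cite{FK18,FK19}. As in~\cite{FK19}, each meta-variable takes a fixed number of arguments, and function symbols may be partially applied.

\begin{definition}[Terms and meta-terms]
Types are built from \emph{sorts} (base types) using $\to$. The \emph{output sort} of $\sigma_1\to\dots\to\sigma_m\to\iota$ is the sort $\iota$. \emph{Terms} are simply typed $\lambda$-terms over a set of function symbols, modulo $\alpha$-conversion. \emph{Meta-terms} may also contain expressions $Z[s_1,\dots,s_k]$, where the \emph{meta-variable} $Z$ has a fixed arity $k$ and fixed argument and result types. We write $\FV(s)$ and $\FMV(s)$ for the free variables and the meta-variables of $s$, and call $s$ \emph{closed} if $\FV(s)=\emptyset$.

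Every meta-term has the form $h\ s_1\cdots s_n$ where the \emph{head} $h$ is not an application. Its \emph{prefixes} are the $h\ s_1\cdots s_j$ with $0\le j\le n$. A \emph{pattern} has the form $Z[x_1,\dots,x_k]$ with distinct variables $x_i$, or $\lambda x.\ell$, or $a\ \ell_1\cdots\ell_n$ with $a$ a function symbol or variable, where $\ell$ and the $\ell_i$ are patterns.
\end{definition}

A substitution $\gamma$ maps variables to terms, and maps a meta-variable $Z$ of arity $k$ to a term $\lambda x_1\dots x_k.t$. Then $Z[\vec s]\gamma=t[\vec x:=\vec s\gamma]$.

\begin{definition}[Rules and rewriting]
A \emph{rule} $\ell\arrz r$ consists of closed meta-terms of the same type, where $\ell=\sy f\ \ell_1\cdots\ell_j$ is a pattern, $\sy f$ is a function symbol, and $\FMV(r)\subseteq\FMV(\ell)$. An AFSM is given by a possibly infinite set $\Rules$ of rules. The relation $\arrz_\Rules$ is the least monotonic relation on terms that contains $\beta$-reduction and all instances $\ell\gamma\arrz r\gamma$ of rules. A symbol is \emph{defined} if it is the head of a left-hand side, and a \emph{constructor} otherwise.
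\end{definition}

We freely extend the signature by fresh constructors and sorts, and the chains below may contain them. In particular, $\bot$ denotes a fresh constructor of whichever type is needed.

\subsection{Static dependency pairs}

A \emph{condition} is a pair $Z:i$. A substitution $\gamma$ \emph{respects} a set $A$ of conditions if, for all $Z:i$ in $A$, we have $\gamma(Z)=\lambda\vec x.t$ with $x_i\in\FV(t)$. Let $\unrhd_A$ be the least reflexive and transitive relation with
\[
\begin{array}{ll}
\lambda x.s\unrhd_A s, & (\lambda x.s)\ s_1\cdots s_n\unrhd_A s[x:=s_1]\ s_2\cdots s_n,\\[2pt]
h\ s_1\cdots s_n\unrhd_A s_i,\qquad & Z[\vec t\,]\ s_1\cdots s_n\unrhd_A t_i\quad\text{if } (Z:i)\in A.
\end{array}
\]
We write $s\rhd_A t$ if $s\unrhd_A t$ and $s\ne t$. Each generating step is a $\beta$-step or leads to a proper subterm, so there is no infinite sequence of such steps.

\begin{definition}[$\SDP$]\label{def:sdp}
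For each defined symbol $\sy f$, let $\sy f^\sharp$ be a fresh constructor of the same type. Let $\sy f\ \vec\ell\arrz r$ be a rule, and let $\vec X$ be fresh meta-variables such that $r\ \vec X$ has base type. Suppose that $r\ \vec X\unrhd_A\sy g\ \vec t$ with $\sy g$ defined, and that $A$ is minimal with this property. Then
\[
\sy f^\sharp\ \vec\ell\ \vec X\ \arrdp\ \metafy(\sy g^\sharp\ \vec t\ \vec Y)\quad(A)
\]
is a \emph{static dependency pair}. Here the fresh meta-variables $\vec Y$ bring the right-hand side to base type, and $\metafy$ replaces each free variable by a fresh meta-variable. The set of all these pairs is $\SDP(\Rules)$.
\end{definition}

If all symbols in the rules are fully applied, these are the static DPs of~\cite{FK18}.

\begin{definition}[Chain]
A \emph{$(\Pairs,\Rules)$-chain} is an infinite sequence $(\rho_i,\gamma_i)_{i\in\mathbb N}$, where $\rho_i=\ell_i\arrdp p_i\ (A_i)$ is in $\Pairs$, the substitution $\gamma_i$ respects $A_i$, and $p_i\gamma_i\arrz_\Rules^*\ell_{i+1}\gamma_{i+1}$. It is \emph{minimal} if the proper subterms of all $p_i\gamma_i$ terminate. It is \emph{formative} if the connecting reductions can be taken $\ell_{i+1}$-formative in the sense of~\cite[Sec.~3.1]{FK18}. A \emph{static chain} is an $(\SDP(\Rules),\Rules)$-chain.
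\end{definition}

We need only one fact about formative reductions.

\begin{lemma}[{\cite[App.~C]{FK18}}]\label{lem:formative}
Let $s$ be terminating, let $\ell$ be a pattern, and let $s\arrz_\Rules^*\ell\gamma$. Then there are a substitution $\delta$ with $\delta(Z)\arrz_\Rules^*\gamma(Z)$ for all $Z\in\FMV(\ell)$ and an $\ell$-formative reduction $s\arrz_\Rules^*\ell\delta$.
\end{lemma}

A \emph{sort ordering} is a quasi-ordering $\succeq$ on sorts whose strict part $\succ$ is well-founded. An occurrence of a sort in a type is \emph{positive} if it lies to the left of an even number of arrows, and \emph{negative} otherwise. Write $\iota\succeq_+\sigma$ if $\iota\succeq\kappa$ for the positive occurrences $\kappa$ in $\sigma$ and $\iota\succ\kappa$ for the negative ones. Define $\iota\succ_-\sigma$ in the same way with the two kinds of occurrence exchanged. Argument $i$ of $\sy f:\sigma_1\to\dots\to\sigma_m\to\iota$ is \emph{accessible} if $\iota\succeq_+\sigma_i$.

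A system is \emph{AFP} if, for some sort ordering, every meta-variable in the right-hand side of a rule $\sy f\ \vec\ell\arrz r$ can be reached from some $\ell_i$. One may pass through abstractions, accessible arguments of function symbols, and certain arguments of bound variables. We will not need the conditions that~\cite{FK18,FK19} place on the last kind of step.

\begin{example}[\cite{FK18}]\label{ex:incomplete}
The rules $\sy f\ \sy 0\arrz\sy g\ (\lambda x.\sy f\ x)$ and $\sy g\ (\lambda x.F[x])\arrz F[\sy 1]$ are AFP and terminating. Yet the static DP $\sy f^\sharp\ \sy 0\arrdp\sy f^\sharp\ X\ (\emptyset)$ gives a chain, with $X:=\sy 0$.
\end{example}

\section{Positive systems}\label{sec:positive}

AFP examines the symbols above a meta-variable one at a time. But a rule does not hand out the intermediate subterms of its pattern; it hands out only the meta-variable at the end. We therefore compare each position directly with that end.

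\subsection{Paths and views}

\begin{definition}[Path]
\emph{Paths} are the well-typed expressions generated by
\[
P\ ::=\ \Box[x_1,\dots,x_k]\ \mid\ \lambda x.P\ \mid\ a\ \blank\cdots\blank\ P\ \blank\cdots\blank\,,
\]
where $a$ is a function symbol or variable, called the head, and the $x_i$ are distinct variables. The \emph{hole} and the \emph{blanks} carry types. We assume that different binders bind different variables. The path $\Box[\,]$, also written $\Box$, is \emph{trivial}.

The \emph{path of} an occurrence of $Z[\vec x]$ in a pattern is obtained by putting $\Box[\vec x]$ in its place and a blank in place of every argument that does not contain it. The path of an occurrence of a closed subpattern is defined likewise, with $\Box$.

Let $\Pi$ be a set of closed paths. An AFSM is \emph{over} $\Pi$ if, for every rule $\sy f\ \vec\ell\arrz r$, every $Z\in\FMV(r)$ has an occurrence in some $\ell_i$ whose path is trivial or in $\Pi$.
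\end{definition}

\begin{definition}[View]\label{def:view}
Let $Q$ be a subpath of a closed path, with a function symbol as its head.
\begin{enumerate}
\item If no variable that is free in $Q$ occurs as a head in $Q$, then the \emph{view} of $Q$ is obtained by deleting the free variables of $Q$ from the list of the hole.
\item Otherwise, let $Q'$ be the largest subpath of $Q$ whose head is a variable free in $Q$, and let $z_1,\dots,z_k$ be the variables bound in $Q$ above $Q'$. If $k>0$, the \emph{view} of $Q$ is obtained by replacing $Q'$ by $\Box[z_1,\dots,z_k]$. If $k=0$, then $Q$ has no view.
\end{enumerate}
$\Views(\Pi)$ is the least set that contains the views of all subpaths of members of $\Pi\cup\Views(\Pi)$. A closed path is \emph{regular} if none of its subpaths falls under (2) with $k>0$.
\end{definition}

Every view is a closed path with a function symbol as its head. An irregular path must contain the configuration $\lambda y\cdots\sy f\cdots\lambda z\cdots y$, with $y$ applied to arguments. So a path is regular if no bound variable is a head on it. This covers all left-hand sides whose bound variables have base type, and all those without $\lambda$.

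\subsection{Positivity}

\begin{definition}[Positive]\label{def:positive}
The graph $G(\Pi)$ has the types as its nodes, and the following signed edges:
\begin{itemize}
\item $(\sigma\to\tau)\edge+\tau$ and $(\sigma\to\tau)\edge-\sigma$, for all types $\sigma,\tau$;
\item $\sigma\edge+\tau$ and $\sigma\edge-\pi_j$ for $1\le j\le k$, whenever $\Views(\Pi)$ has a member of type $\sigma$ with hole $\Box[z_1,\dots,z_k]:\tau$, where $z_j:\pi_j$.
\end{itemize}
The set $\Pi$ is \emph{positive} if each type can be given an ordinal $\rk(\sigma)$ and a sign $\sg(\sigma)$ such that every edge $\sigma\edge\varepsilon\tau$ satisfies
\[
\rk(\sigma)>\rk(\tau),\qquad\text{or}\qquad\rk(\sigma)=\rk(\tau)\text{ and }\sg(\tau)=\varepsilon\cdot\sg(\sigma).
\]
An AFSM is \emph{positive} if it is over some positive set.
\end{definition}

The ordinals are there only to cover infinite systems. Call a closed walk \emph{odd} if it has an odd number of negative edges.

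\begin{theorem}\label{thm:finite}
A finite set $\Pi$ is positive if and only if $G(\Pi)$ has no odd closed walk. This is decidable in polynomial time.
\end{theorem}

\begin{proof}[Proof sketch]
Use the strongly connected components as ranks and the parities of walks inside a component as signs. See Appendix~\ref{app:positive}.
\end{proof}

\begin{theorem}\label{thm:afp}
For any sort ordering, the set of all closed paths that enter function symbols only through accessible arguments is positive. Hence every AFP system is positive.
\end{theorem}

\begin{proof}[Proof sketch]
Rank a type by the highest sorts in it, and let their polarity determine its sign. See Appendix~\ref{app:positive}.
\end{proof}

The rule $\sy{ap}\ (\sy{lm}\ F)\ X\arrz F\ X$ with $\sy{lm}:(\sy o\to\sy o)\to\sy o$ is not positive, because of the cycle $\sy o\edge+(\sy o\to\sy o)\edge-\sy o$. The next three examples are positive but not AFP, each for a different reason.

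\begin{example}[Coroutines]\label{ex:pipes}
Let $\sy{source}:(\sy{snk}\to\sy o)\to\sy{src}$ and $\sy{sink}:(\sy{nat}\to\sy{src}\to\sy o)\to\sy{snk}$, and consider
\[
\begin{array}{rcl}
\sy{send}\ (\sy{cons}\ X\ L)\ (\sy{sink}\ K)&\arrz&K\ X\ (\sy{source}\ (\lambda k.\sy{send}\ L\ k))\\
\sy{recv}\ (\sy{source}\ H)\ S&\arrz&H\ S.
\end{array}
\]
AFP would need $\sy{snk}\succ\sy{src}\succ\sy{snk}$. The graph has a positive loop at the sort of lists. Its only other cycle has two negative edges:
\[
\sy{snk}\edge+(\sy{nat}\to\sy{src}\to\sy o)\edge+(\sy{src}\to\sy o)\edge-\sy{src}\edge+(\sy{snk}\to\sy o)\edge-\sy{snk}.
\]
\end{example}

\begin{example}[Higher-order abstract syntax]\label{ex:hoas}
Let $\sy{lam}:(\sy{tm}\to\sy{tm})\to\sy{tm}$ and $\sy{app}:\sy{tm}\to\sy{tm}\to\sy{tm}$, and consider
\[
\sy{simp}\ (\sy{app}\ (\sy{lam}\ (\lambda x.Z))\ Y)\arrz\sy{simp}\ Z,\qquad
\sy{simp}\ (\sy{lam}\ (\lambda x.\sy{app}\ Z\ x))\arrz\sy{simp}\ Z.
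\]
The argument of $\sy{lam}$ is never accessible. But every view has type $\sy{tm}$ and hole $\Box:\sy{tm}$, so the views contribute only the edge $\sy{tm}\edge+\sy{tm}$.
\end{example}

\begin{example}[Applied bound variables]\label{ex:reset}
Let $k:\sy o\to\sy o$. The rule $\sy{reset}\ (\lambda k.k\ Z[k])\arrz Z[\lambda x.x]$ is excluded in~\cite{FK19} because $k$ occurs in its own argument. Its path $\lambda k.k\ \Box[k]$ has no views at all.
\end{example}

\section{Static dependency pairs for positive systems}\label{sec:main}

\subsection{Computability}\label{sec:comp}

Fix a positive set $\Pi$ and an AFSM $\Rules$ over $\Pi$. We use a variant of Tait's computability~\cite{Tai67} in which a term is computable if it cannot be taken apart for ever.

To handle bound variables that occur as heads, we need functions that react to one given argument. Add a fresh sort $\sy{tag}$ and a fresh constant $\code G:\sy{tag}$ for every closed term $G$. This is repeated countably often, so that $G$ may itself contain such constants. An \emph{alarm} is a term
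\[
(\lambda w.u)\ \code G\ s_1\cdots s_n\qquad\text{with } n\ge1\text{ and } s_n=G.
\]
Let $\step$ be $\arrz_\Rules$ together with the idle steps $s\step s$ for all terms $s$ that contain an alarm. This relation is monotonic and stable under substitution, and $\step^*$ equals $\arrz_\Rules^*$. Let $T$ be the set of closed terms whose type does not mention $\sy{tag}$. The graph $G(\Pi)$ continues to have only such types as nodes.

\begin{definition}
A term $s$ \emph{matches} a closed path $P$ with \emph{content} $t$ if $s$ arises from $P$ by filling the blanks with terms and replacing $\Box[\vec x]$ by $t$. Bound variables may be captured, but among those bound in $P$ only $\vec x$ may occur free in $t$.

For $X\subseteq T$ and $s,s'\in T$, let $s\elim_X s'$ if one of the following holds:
\begin{enumerate}
\item $s\step s'$;
\item $s'=s\ u$ with $u\in X$;
\item $s$ matches a member of $\Views(\Pi)$ with hole $\Box[\vec x]$ and content $t$, and $s'=t[\vec x:=\vec u]$ with $\vec u$ in $X$.
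\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:C}
There is a set $C\subseteq T$ that consists exactly of the terms that are terminating under $\elim_C$.
\end{theorem}

\begin{proof}[Proof sketch]
Within one rank, the terms of each sign depend antitonically on those of the other sign. So a monotone fixed point argument applies rank by rank. See Appendix~\ref{app:comp}.
\end{proof}

We fix such a set $C$ and call its members \emph{computable}. It plays the role of the set $C$ in~\cite{FK18}, but it is not the same set.

\subsection{Soundness}

\begin{definition}[Computable chain]
A chain is \emph{computable} if, for all $i$, the values of $\gamma_i$ are closed, and $v\gamma_i\theta\in C$ whenever $p_i\rhd_B v$, $\gamma_i$ respects $B$, and $\theta$ maps $\FV(v)$ into $C$.
\end{definition}

In particular the arguments of each $p_i\gamma_i$ are computable, so a computable chain is minimal.

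\begin{theorem}[Soundness]\label{thm:sound}
Every non-terminating positive AFSM has a computable, and hence minimal, formative static chain.
\end{theorem}

\begin{proof}[Proof sketch]
The key step is that the content of a computable term along a path in $\Pi$ is computable. For function symbols on the path, this is built into $\elim_C$. For a bound variable in head position, we substitute a computable function that raises an alarm on the offending argument. A minimal counterexample argument then leads from one non-computable call to the next. See Appendix~\ref{app:sound}.
\end{proof}

So the DP framework of~\cite{FK18,FK19} can be started from $\SDP(\Rules)$, with the minimal and formative flags, for every positive system. The one processor that uses computability itself carries over as well.

A \emph{projection} $\nu$ selects an argument position for each marked symbol, and $\overline\nu(s)$ is the selected argument of $s$. Let $\ell$ be a closed pattern with a function symbol as its head, and let $p$ be a closed meta-term. Write $\ell\sqsupset p$ if
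\begin{itemize}
\item $p=Z[\vec t\,]\ \vec s$, and some occurrence of $Z$ in $\ell$ has its path in $\Pi$; or
\item $p$ is a proper subpattern of $\ell$, at an occurrence whose path is in $\Pi$.
\end{itemize}

\begin{theorem}[Computable subterm criterion]\label{thm:subterm}
Suppose that each pair $\ell\arrdp p\ (A)$ in $\Pairs$ satisfies $\overline\nu(\ell)=\overline\nu(p)$ or $\overline\nu(\ell)\sqsupset\overline\nu(p)$. Then a computable $(\Pairs,\Rules)$-chain uses pairs of the second kind only finitely often.
\end{theorem}

\begin{proof}
A member of $\Pi$ with a function symbol as its head is its own view. So if $\overline\nu(\ell_i)\sqsupset\overline\nu(p_i)$, then $\overline\nu(\ell_i)\gamma_i\elim_C^+\overline\nu(p_i)\gamma_i$. For a subpattern, this is one step of kind (3). For $Z[\vec t\,]\ \vec s$, it is such a step followed by applications. Indeed, the terms $s_j\gamma_i$ are computable, and so are those $t_j\gamma_i$ that $\gamma_i(Z)$ uses. The other $t_j\gamma_i$ can be replaced by $\bot$, which is computable by Lemma~\ref{lem:basic}.

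We also have $\overline\nu(p_i)\gamma_i\step^*\overline\nu(\ell_{i+1})\gamma_{i+1}$. Infinitely many pairs of the second kind would thus give an infinite $\elim_C$-sequence from the computable term $\overline\nu(p_0)\gamma_0$.
\end{proof}

For an AFP system we may take for $\Pi$ the set of Thm.~\ref{thm:afp}. Then $\sqsupset$ contains the relation used by the static subterm criterion of~\cite{FK18}, so nothing is lost.

\begin{example}
The only static DP of Ex.~\ref{ex:pipes} is $\sy{send}^\sharp\ (\sy{cons}\ X\ L)\ (\sy{sink}\ K)\arrdp\sy{send}^\sharp\ L\ Y\ (\emptyset)$. Projection to the first argument removes it, and it also removes both DPs of Ex.~\ref{ex:hoas}. Ex.~\ref{ex:reset} has no static DPs. So all three systems terminate.
\end{example}

\subsection{Optimality}

For a set $\Pi$ of closed paths, let $\Rules_\Pi$ have one rule
\[
\sy{get}_P\ \ell_P\ \arrz\ \lambda\vec x.Z[\vec x]
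\]
for each $P\in\Pi$. Here $\sy{get}_P$ is a fresh symbol, and $\ell_P$ is $P$ with $Z[\vec x]$ in place of the hole $\Box[\vec x]$ and distinct fresh meta-variables in the blanks. This system is orthogonal and over $\Pi$, and $\SDP(\Rules_\Pi)=\emptyset$.

\begin{theorem}[Optimality]\label{thm:optimal}
If a finite set $\Pi$ of regular paths is not positive, then $\Rules_\Pi$ is non-terminating.
\end{theorem}

\begin{proof}
By regularity, each $V\in\Views(\Pi)$ is the view, under Def.~\ref{def:view}(1), of a subpath $Q$ of some $P\in\Pi$. Taking views of views adds nothing, since a subpath of $V$ falls under the same clause as the corresponding subpath of $P$ and gives the same result.

Let $\Box[\vec z]$ and $\Box[\vec x]$ be the holes of $V$ and $P$. Write $V\langle t\rangle$ for $V$ with $t$ in place of the hole and $\bot$ in the blanks. Put $\open(a;\vec u)=\sy{get}_P\ P'\ \vec v$, where $P'$ is $P$ with $a$ in place of $Q$ and $\bot$ in the remaining blanks, and where $v_j=u_i$ if $x_j=z_i$ and $v_j=\bot$ if $x_j$ is not among $\vec z$. For $\FV(t)\subseteq\{\vec z\}$ and closed $\vec u$ we have
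\begin{equation}\label{eq:open}
\open(V\langle t\rangle;\vec u)\ \arrz^+\ t[\vec z:=\vec u].
\end{equation}
The two edges that leave a type $\sigma\to\tau$ fit the same scheme, with $V\langle t\rangle=\lambda z.t$ and $\open(a;u)=a\ u$.

Fix a sort $\sy o$. A \emph{pair at} $\tau$ consists of closed terms $v^+:\tau$ and $v^-:\tau\to\sy o$. An edge from $\sigma$ to $\tau$ turns a pair $v$ at $\tau$ into a pair $w$ at $\sigma$. For a positive edge, put
\[
w^+=(\lambda b.V\langle b\rangle)\ v^+,\qquad w^-=(\lambda k\,a.\ k\ \open(a;\bot,\dots,\bot))\ v^-.
\]
For a negative edge to the type of $z_j$, put
\[
w^+=(\lambda k.V\langle\bot\ (k\ z_j)\rangle)\ v^-,\qquad w^-=(\lambda b\,a.\ \bot\ \open(a;\bot,\dots,b,\dots,\bot))\ v^+,
\]
with $b$ in position $j$; the applied occurrences of $\bot$ serve to adjust types. In both cases, (\ref{eq:open}) shows that $w^-\,w^+$ reduces to a term with the subterm $v^-\,v^+$.

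By Thm.~\ref{thm:finite} there is an odd closed walk at some type $\sigma$. Compose the construction along it. Each negative edge exchanges the two components, so a pair $v$ at $\sigma$ is turned into a pair $w^+=E^+(v^-)$, $w^-=E^-(v^+)$ at $\sigma$. Here $E^\pm(x)$ is a nested application of fixed closed terms to $x$. Choose
\[
v^-=\lambda x.\,E^-(x)\ x\qquad\text{and}\qquad v^+=E^+(v^-).
\]
Then $v^-\,v^+\arrz_\beta E^-(v^+)\ v^+=w^-\,w^+$, which reduces to a term with the subterm $v^-\,v^+$. Hence $v^-\,v^+$ does not terminate.
\end{proof}

The proof also works if $\ell_P$ is any linear pattern with path $P$ in which bound variables occur only as arguments of meta-variables. One then fills the blanks with closed instances of the side patterns. For such left-linear systems, the counterexample can thus be built from the system's own argument patterns.

\subsection{Completeness}

The chain in Ex.~\ref{ex:incomplete} describes calls that never take place. To exclude such chains, we trace the origin of each defined symbol in a reduction.

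For every rule and every meta-variable of its right-hand side, fix an occurrence on the left whose path is trivial or in $\Pi$. In a left-linear system there is no choice to make. Number the steps of a reduction, and label its defined symbols as follows. Those of the first term get the label $\mathit{start}$. If step $n$ uses the rule $\ell\arrz r$, then the defined symbol at position $o$ of $r$ gets the label $(n,o)$, and the instance of each meta-variable keeps the labels it had at the fixed occurrence. Contexts and $\beta$-steps preserve labels.

We say that step $n$ \emph{calls} step $n'$ \emph{through} $o$ if the head symbol of the redex of step $n'$ has the label $(n,o)$. A static DP \emph{stems from} $\ell\arrz r$ and $o$ if it arises from this rule in Def.~\ref{def:sdp} with $\sy g$ a copy of the symbol at position $o$ of $r$.

\begin{definition}[Realised chain]
A reduction \emph{realises} a static chain $(\rho_i,\gamma_i)_{i\in\mathbb N}$ if it has rule steps $n_0<n_1<\cdots$, and there are positions $o_i$, such that for all $i$, with $\ell\arrz r$ the rule of step $n_i$:
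\begin{enumerate}
\item $\rho_i$ stems from $\ell\arrz r$ and $o_i$;
\item $\ell\gamma_i$ is an instance of the redex contracted in step $n_i$;
\item step $n_i$ calls step $n_{i+1}$ through $o_i$.
\end{enumerate}
\end{definition}

\begin{theorem}[Completeness]\label{thm:realised}
In a positive AFSM, every infinite reduction realises a static chain. Hence a positive AFSM terminates if and only if no static chain is realised by a reduction.

If the system is left-linear and no defined symbol occurs in an argument of a left-hand side, then the chain can be chosen such that the conclusion of Thm.~\ref{thm:subterm} holds for it and for its tails.
\end{theorem}

\begin{proof}[Proof sketch]
Turn each step of the reduction into a labelled rule of its own. The graph does not depend on labels, so the argument for Thm.~\ref{thm:sound} applies to the labelled system. Its chains follow the calls of the given reduction. See Appendix~\ref{app:realised}.
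\end{proof}

That a realised chain implies non-termination is immediate. The substance of the theorem is that it suffices to exclude realised chains, so that information about actual calls may be used to discard DPs.

\begin{example}
In Ex.~\ref{ex:incomplete}, a chain can use only $\sy f^\sharp\ \sy 0\arrdp\sy f^\sharp\ X\ (\emptyset)$. The symbol $\sy f$ from which this pair stems is created inside the closed term $\sy g\ (\lambda x.\sy f\ x)$. That term is copied or erased as a whole until it is contracted to the normal form $\sy f\ \sy 1$. So this $\sy f$ never heads a redex, no chain is realised, and the system terminates.
\end{example}

Since Thm.~\ref{thm:realised} concerns a given reduction, it applies to any strategy and any start term. If the start term is closed and the strategy does not reduce below $\lambda$, then all redexes are closed, and the terms $\ell\gamma_i$ are the contracted redexes themselves.

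Theorems~\ref{thm:sound}, \ref{thm:optimal} and~\ref{thm:realised} together give the following.

\begin{corollary}
For a finite set $\Pi$ of regular paths, the following are equivalent:
\begin{enumerate}
\item $G(\Pi)$ has no odd closed walk;
\item $\Rules_\Pi$ is terminating;
\item every non-terminating AFSM over $\Pi$ has a static chain;
\item every non-terminating AFSM over $\Pi$ has a minimal formative static chain;
\item in every AFSM over $\Pi$, every infinite reduction realises a static chain.
\end{enumerate}
\end{corollary}

\section{Conclusions and Future Work}\label{sec:concl}

Static DPs are sound for all positive AFSMs, whatever their arities, and realised chains characterise the termination of these systems. For finite sets of regular paths, positivity is exactly the condition under which the method is sound.

\paragraph{Future work.}
We do not know the exact condition for irregular paths. Non-linearity, bound variables off the path, and the way in which a right-hand side uses a meta-variable may also make a rule harmless; positivity ignores all three. On the practical side, the results have not been implemented. Thm.~\ref{thm:realised} suggests processors that use flow analysis to restrict the fresh meta-variables of static DPs.

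\appendix

\section{Positivity}\label{app:positive}

\begin{proof}[Proof of Thm.~\ref{thm:finite}]
If $\Pi$ is positive, the rank is constant along a closed walk. The product of the signs of its edges is therefore $+$.

Conversely, suppose that there is no odd closed walk. A type reaches only its own subexpressions and those of the types occurring in $\Pi$. Let $\rk(\sigma)$ be the finite number of types reachable from $\sigma$, including $\sigma$ itself. The rank does not increase along an edge, and it stays equal only if both ends lie in the same strongly connected component. Choose a base point in each component, and let $\sg(\sigma)$ be the product of the signs along a walk from the base point to $\sigma$. Two such walks have the same product, since otherwise one of them, followed by a walk back, would be odd. These ranks and signs satisfy Def.~\ref{def:positive}.

Every view is determined by a member of $\Pi$, a start position and an end position, so there are at most quadratically many. A non-empty closed walk must use an edge that comes from a view, so it stays among the subexpressions of the types in $\Pi$. On this finite graph, the existence of an odd closed walk is a reachability question about pairs of a type and a sign.
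\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:afp}]
The set in question contains its own views. Let $V$ be a view, and let $\iota$ be the output sort of its head symbol. We claim that $\iota\succeq_+\tau$ for the type $\tau$ of every proper subpath of $V$, and that $\iota\succ_-\pi$ for the type $\pi$ of every variable bound in $V$. We argue downwards from the root, where the first step enters an accessible argument.
\begin{itemize}
\item At an abstraction, $\iota\succeq_+\pi\to\tau$ gives $\iota\succ_-\pi$ and $\iota\succeq_+\tau$.
\item At a function symbol with output sort $\kappa$, we have $\iota\succeq\kappa$. The path enters an argument of a type $\tau$ with $\kappa\succeq_+\tau$, so $\iota\succeq_+\tau$.
\item A variable in head position is bound in $V$, so its type $\pi$ satisfies $\iota\succ_-\pi$. This gives $\iota\succeq_+\tau$ for each of its argument types $\tau$.
\end{itemize}

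Let $h(\kappa)$ be the ordinal height of the sort $\kappa$ under $\succ$. Then $\kappa\succeq\kappa'$ implies $h(\kappa)\ge h(\kappa')$, strictly so if $\kappa\succ\kappa'$. Let $h(\sigma)$ be the greatest height of a sort in $\sigma$. Call $\sigma$ \emph{even} if the sorts of height $h(\sigma)$ occur only positively in it, \emph{odd} if they occur only negatively, and \emph{mixed} otherwise. Give $\sigma$ the rank $(h(\sigma),|\sigma|)$ if it is mixed and $(h(\sigma),0)$ otherwise, ordered lexicographically; here $|\sigma|\ge1$ is the size. Give the odd types the sign $-$ and all others the sign $+$.

Consider an edge from $\sigma$ to $\tau$, and suppose first that $\tau$ is the domain or codomain of $\sigma$. The rank drops if $h(\tau)<h(\sigma)$ or if $\sigma$ is mixed. Otherwise $\tau$ is not mixed either, and its sign is as required.

Now suppose that the edge comes from a view $V:\sigma$, with $\iota$ as above. By the claim, $h(\tau)\le h(\iota)\le h(\sigma)$. If the rank does not drop, then these heights are equal and $\sigma$ is not mixed. As $\iota$ occurs positively in $\sigma$, the type $\sigma$ is even. For a positive edge, $\iota\succeq_+\tau$ makes $\tau$ even. For a negative edge, $\iota\succ_-\tau$ makes $\tau$ odd.
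\end{proof}

\section{Computability}\label{app:comp}

In this appendix and the next, reducts and termination refer to $\step$ unless stated otherwise.

\subsection{The set $C$}

\begin{proof}[Proof of Thm.~\ref{thm:C}]
Let $\Gamma(X)$ be the set of terms in $T$ that terminate under $\elim_X$. The map $\Gamma$ is antitone. A step of $\elim_X$ either keeps the type or follows a positive edge of $G(\Pi)$. The members of $X$ that it uses have types at the end of a negative edge from the current type.

Hence whether a term of type $\sigma$ lies in $\Gamma(X)$ depends only on the members of $X$ whose type $\tau$ is reached from $\sigma$ by positive edges followed by one negative edge. For such $\tau$, either $\rk(\tau)<\rk(\sigma)$, or the ranks are equal and $\sg(\tau)=-\sg(\sigma)$.

Let $T_\alpha^\varepsilon$ consist of the terms in $T$ whose type has rank $\alpha$ and sign $\varepsilon$. Suppose that the part $C_{<\alpha}$ of $C$ of rank below $\alpha$ has been defined. For $X\subseteq T_\alpha^{-\varepsilon}$, put
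\[
\Phi^\varepsilon(X)=\Gamma(C_{<\alpha}\cup X)\cap T_\alpha^\varepsilon.
\]
Both maps are antitone, so $\Phi^+\circ\Phi^-$ is monotone and has a fixed point $X^+$. Let $X^-=\Phi^-(X^+)$, and let $X^+\cup X^-$ be the part of $C$ of rank $\alpha$. By the previous paragraph, the resulting set $C$ satisfies $\Gamma(C)\cap T_\alpha^\varepsilon=\Phi^\varepsilon(X^{-\varepsilon})=X^\varepsilon$ for all $\alpha$ and $\varepsilon$. So $\Gamma(C)=C$.
\end{proof}

\subsection{Properties of computable terms}

Computable terms are terminating, and $C$ is closed under $\elim_C$. In particular, it is closed under reduction and under application to computable terms.

An \emph{extract} of $s$ is a term obtained from $s$ by a $\elim_C$-step of kind (3). A term in $T$ \emph{fails} if it is non-terminating or has a reduct with a non-computable extract. If a reduct of $s$ fails, then so does $s$.

\begin{lemma}\label{lem:basic}
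A term $s\in T$ is non-computable if and only if $s\ u_1\cdots u_k$ fails for some $k\ge0$ and $\vec u$ in $C$. Moreover, $\bot$ is computable at every type.
\end{lemma}

\begin{proof}
If $s$ is computable, then so is $s\ \vec u$, which therefore does not fail. Otherwise, take an infinite $\elim_C$-sequence from $s$. An application step shortens the type, so there are only finitely many of them before the first step of kind (3). Let $\vec u$ be their arguments. By monotonicity, the terms between the last of these applications and the first step of kind (3) are reducts of $s\ \vec u$. If there is no step of kind (3), then $s\ \vec u$ is non-terminating. If there is one, the first such step yields a non-computable extract.

Finally, $\bot\ \vec u$ can be reduced only in its terminating arguments, and its reducts match no view because $\bot$ does not occur in $\Pi$.
\end{proof}

\begin{lemma}\label{lem:beta}
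Let $s=(\lambda x.t)\ u_1\cdots u_k\in T$ with $k\ge1$ and $u_2,\dots,u_k\in C$. Suppose that $u_1\in C$, or that $u_1=\code G$ with $G\notin C$. If $s$ fails, then so does $s'=t[x:=u_1]\ u_2\cdots u_k$. Consequently:
\begin{enumerate}
\item a term $\lambda x.t\in T$ is computable if $t[x:=u]\in C$ for all $u\in C$ of the type of $x$;
\item if $u\in C$ and $G\notin C$, then $(\lambda w.u)\ \code G\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s'$ does not fail. Then $s'$ terminates, and so does $t$, by stability under substitution. Until the head redex is contracted, the reducts of $s$ have the form $(\lambda x.t')\ u_1'\cdots u_k'$, with $t'$ and the $u_i'$ reducts of $t$ and the $u_i$.

No prefix of such a term is an alarm. That would require $u_1=\code G$ and $u_i'=G$ for some $i\ge2$, whereas $u_i'$ is computable and $G$ is not. So only finitely many steps are possible without contracting the head redex. Also, such a term matches no view, as views have a function symbol as their head. A reduction that witnesses the failure of $s$ must therefore contract the head redex. This gives a reduct of $s'$ that fails, a contradiction.

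Both consequences follow with Lemma~\ref{lem:basic}. For (1), note that $\lambda x.t$ itself does not fail: it terminates because $t[x:=\bot]$ does, and its reducts are abstractions.
\end{proof}

\begin{lemma}[Extraction]\label{lem:extract}
Let $P$ be trivial or a closed subpath of a member of $\Pi\cup\Views(\Pi)$, with hole $\Box[\vec x]$. If $s\in C$ matches $P$ with content $t$, then $t[\vec x:=\vec u]\in C$ for all $\vec u$ in $C$.
\end{lemma}

\begin{proof}
Suppose that $t[\vec x:=\vec u]\notin C$. Let $P=P_0,\dots,P_n=\Box[\vec x]$ be the subpaths of $P$, and let $s=s_0,\dots,s_n=t$ be the corresponding subterms of $s$. By downward induction on $i$, we find a map $\theta$ from the variables bound in $P$ to $C$ such that
\begin{quote}
for all $j\ge i$ we have $s_j\theta\notin C$, and $s_j\theta$ is non-terminating if the head of $P_j$ is a variable.
\end{quote}
For $i=0$ this contradicts $s\in C$. For $i=n$, map $\vec x$ to $\vec u$ and the other variables to $\bot$. Now let $i<n$, and let $\theta$ work for $i+1$.

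\emph{Case $P_i=\lambda x.P_{i+1}$.} The term $(s_i\theta)\ \theta(x)$ reduces to $s_{i+1}\theta\notin C$, and $\theta(x)\in C$. So $s_i\theta\notin C$.

\emph{Case $P_i$ has a variable $y$ as its head.} Let $G=s_{i+1}\theta$. Obtain $\theta'$ from $\theta$ by changing the value at $y$ to $(\lambda w.\theta(y))\ \code G$, which is computable by Lemma~\ref{lem:beta}(2). Since $\theta'(y)\step\theta(y)$, we have $s_j\theta'\step^*s_j\theta$ for all $j$. So $\theta'$ still has the required properties for $j>i$. The term $s_i\theta'$ applies $\theta'(y)$ to a list of arguments that includes $s_{i+1}\theta'$. Reducing this argument to $G$ produces an alarm, so $s_i\theta'$ is non-terminating. We continue with $\theta'$.

\emph{Case $P_i$ has a function symbol as its head, and has a view $V$.} Then $V\in\Views(\Pi)$, and its hole $\Box[\vec z]$ stands in the place of some $P_e$ with $e>i$. All heads in $V$ are function symbols or variables bound in $V$, so $\theta$ leaves them unchanged. A variable that is bound in $V$ and free in $s_e$ belongs to $\vec z$. Under Def.~\ref{def:view}(1) this holds because $s$ matches $P$, and under (2) it holds because $\vec z$ lists all variables bound in $V$. So $s_i\theta$ matches $V$, and the choice $\vec z:=\theta(\vec z)$ gives the extract $s_e\theta\notin C$. Hence $s_i\theta\notin C$.

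\emph{Case $P_i$ has a function symbol as its head, and has no view.} Then some $P_e$ with $e>i$ has a variable as its head, and no binder lies between $P_i$ and $P_e$. So $s_i\theta$ has the non-terminating subterm $s_e\theta$, and $s_i\theta\notin C$.
\end{proof}

\section{Static dependency pairs: the main result}\label{app:sound}

A \emph{bad call} is a term $\sy f\ u_1\cdots u_m\in T$ of base type such that $\sy f$ is a function symbol, all $u_i$ are computable, and some prefix fails. We consider prefixes because views may have functional types.

\begin{lemma}\label{lem:progress}
If $u_1,\dots,u_k\in C$ and $\sy f\ u_1\cdots u_k\in T$ fails, then there are a rule $\sy f\ \ell_1\cdots\ell_j\arrz r$ with $j\le k$ and a substitution $\gamma$ such that $u_i\step^*\ell_i\gamma$ for all $i\le j$ and $(r\gamma)\ u_{j+1}\cdots u_k$ fails. In particular, $\sy f$ is defined.
\end{lemma}

\begin{proof}
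Only finitely many steps are possible inside the arguments, and they lead to terms $\sy f\ u_1'\cdots u_k'$ with all $u_i'\in C$. If such a term matches a view $\sy f\ \blank\cdots Q\cdots\blank$, then one of the $u_i'$ matches the closed path $Q$ with the same content. So all its extracts are computable, by Lemma~\ref{lem:extract}.

A reduction that witnesses the failure must therefore contain a rule step at a prefix. The first such step gives a failing term $(r\gamma)\ u_{j+1}'\cdots u_k'$, where $u_i'=\ell_i\gamma$ for $i\le j$. This term is a reduct of $(r\gamma)\ u_{j+1}\cdots u_k$.
\end{proof}

Call a substitution $\gamma$ with closed values \emph{computable on} $Z$ if $\gamma(Z)=\lambda\vec x.t$, where $t[\vec x:=\vec u]\in C$ for all $\vec u$ in $C$. Below, $\theta$ and $\theta'$ range over maps from variables to $C$.

\begin{lemma}\label{lem:candidate}
Let $e$ be a closed meta-term in which the sort $\sy{tag}$ does not occur, and let $\gamma$ be computable on all $Z\in\FMV(e)$. Suppose that $e'\gamma$ fails for some prefix $e'$ of $e$. Then there are a meta-term $t=\sy g\ t_1\cdots t_n$ and a set $A$ respected by $\gamma$ such that $e\unrhd_A t$ and:
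\begin{enumerate}
\item $(t\gamma\theta)\ u_{n+1}\cdots u_m$ is a bad call for some $\theta$ and some $u_{n+1},\dots,u_m\in C$;
\item $v\gamma\theta'\in C$ for all $\theta'$ whenever $t\rhd_B v$ and $\gamma$ respects $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=h\ t_1\cdots t_n$ be a meta-term with head $h$. Choose $\theta$, put $u_i=t_i\gamma\theta$ for $i\le n$, and choose computable terms $u_{n+1},\dots,u_m$ that bring $t$ to base type. Call $t$ \emph{faulty} if, for some such choice, $(h\gamma\theta)\ u_1\cdots u_k$ fails for some $k$ with $0\le k\le m$. If $t$ is not faulty, then $t\gamma\theta\in C$ for all $\theta$, by Lemma~\ref{lem:basic}.

The meta-term $e$ is faulty. By well-foundedness, there is a faulty $t$ with $e\unrhd_A t$ for some $A$ respected by $\gamma$, such that no $v$ with $t\rhd_B v$ and $B$ respected by $\gamma$ is faulty. This gives (2). Fix $\theta$, $\vec u$ and $k$ that witness the faultiness of $t$. By (2), all $u_i$ are computable. Hence $h\gamma\theta\notin C$. We show that $h$ must be a function symbol, which gives (1).
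\begin{itemize}
\item If $h$ is a variable, then $h\gamma\theta=\theta(h)\in C$.
\item Let $h=Z[\vec s]$ and $\gamma(Z)=\lambda\vec x.q$. If $x_i\in\FV(q)$, then $\gamma$ respects $\{Z:i\}$, so $s_i\gamma\theta\in C$ by (2). The other $s_i$ can be replaced by $\bot$ without changing $h\gamma\theta$. As $\gamma$ is computable on $Z$, we get $h\gamma\theta\in C$.
\item If $h=\lambda x.t_0$ and $n=0$, then (2) for $t_0$ and Lemma~\ref{lem:beta}(1) give $h\gamma\theta\in C$.
\item Let $h=\lambda x.t_0$ and $n\ge1$. We may assume $k\ge1$: an abstraction can fail only by being non-terminating, and then $(h\gamma\theta)\ u_1$ fails too. By Lemma~\ref{lem:beta}, the term $(t_0[x:=t_1]\gamma\theta)\ u_2\cdots u_k$ fails. So $v=t_0[x:=t_1]\ t_2\cdots t_n$ is faulty, although $t\rhd_\emptyset v$.
\end{itemize}
Each of these cases is contradictory.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:sound}]
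Take a non-terminating term and replace its free variables by $\bot$. The result fails, so Lemma~\ref{lem:candidate} provides a bad call. We show how each bad call $\sy f\ u_1\cdots u_m$ yields one element of the chain and a new bad call.

Let the prefix with $k$ arguments fail. Take the rule $\sy f\ \ell_1\cdots\ell_j\arrz r$ and the substitution $\gamma$ from Lemma~\ref{lem:progress}. Let $X_{j+1},\dots,X_m$ be the padding meta-variables, and extend $\gamma$ by $\gamma(X_i)=u_i$. With $\ell=\sy f^\sharp\ \vec\ell\ \vec X$, we have $\sy f^\sharp\ \vec u\arrz_\Rules^*\ell\gamma$, and $(r\ X_{j+1}\cdots X_k)\gamma$ fails.

The term $\sy f^\sharp\ \vec u$ terminates, so Lemma~\ref{lem:formative} gives a substitution $\delta$ and an $\ell$-formative reduction $\sy f^\sharp\ \vec u\arrz_\Rules^*\ell\delta$. Since $\delta$ reduces pointwise to $\gamma$, the term $(r\ X_{j+1}\cdots X_k)\delta$ also fails. The arguments of $\ell\delta$ are reducts of the $u_i$, so they are computable. As $\Rules$ is over $\Pi$, Lemma~\ref{lem:extract} shows that $\delta$ is computable on all meta-variables of $r\ \vec X$.

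Apply Lemma~\ref{lem:candidate} to $r\ \vec X$ and $\delta$. It gives $A$, $\sy g\ \vec t$, $\theta$ and a new bad call $(\sy g\ \vec t\,)\delta\theta\ \vec w$. By Lemma~\ref{lem:progress}, $\sy g$ is defined. Shrink $A$ to a minimal set with $r\ \vec X\unrhd_A\sy g\ \vec t$; it is still respected by $\delta$. Then
\[
\rho\ =\ \ell\arrdp p\ (A),\qquad\text{where } p=\metafy(\sy g^\sharp\ \vec t\ \vec Y),
\]
is a static DP. Extend $\delta$ by mapping $\vec Y$ to $\vec w$, and each meta-variable introduced by $\metafy$ to the $\theta$-value of the variable it replaces. Now $p\delta$ is the new bad call with its head marked.

Every $v$ with $p\rhd_B v$ is either one of $\vec Y$, or is obtained from some $v'$ with $\sy g\ \vec t\rhd_B v'$ by replacing the free variables of $\sy g\ \vec t$ by their meta-variables. So Lemma~\ref{lem:candidate}(2) shows that $(\rho,\delta)$ meets the requirement for a computable chain. Repeating the construction gives a computable formative static chain.
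\end{proof}

\section{Realised chains}\label{app:realised}

A \emph{restriction} of an AFSM assigns to each rule a set of \emph{admissible} substitutions that is closed under instantiating free variables. Its rewrite relation consists of $\beta$-reduction and the admissible instances of the rules, in any context. This relation is monotonic and stable under substitution.

These two properties and the shape of the steps are all that Appendices~\ref{app:comp} and~\ref{app:sound} use, apart from the appeal to Lemma~\ref{lem:formative}. In a restriction, the substitution found by Lemma~\ref{lem:progress} is admissible. Taking $\delta=\gamma$ in the proof of Thm.~\ref{thm:sound}, we therefore obtain the following.

\begin{lemma}\label{lem:restricted}
If a restriction of a positive AFSM is non-terminating, then it has a computable static chain in which each $\gamma_i$ is admissible for the rule that gives rise to $\rho_i$. Here computability and the connecting reductions refer to the restricted relation. Thm.~\ref{thm:subterm} holds for such chains.
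\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:realised}]
Label the given infinite reduction, and regard labelled symbols as symbols in their own right. For each step $n$ that uses a rule $\ell\arrz r$, form a rule $\ell^n\arrz r^n$ as follows.
\begin{itemize}
\item In $\ell^n$, each defined symbol of $\ell$ carries the label it has in the redex of step $n$. Each occurrence of a meta-variable, other than the fixed ones, is renamed to a fresh meta-variable.
\item In $r^n$, the defined symbol at position $o$ of $r$ carries the label $(n,o)$.
\end{itemize}
The labelled redex is $\ell^n\delta_n$ for some substitution $\delta_n$, and the labelled contractum is $r^n\delta_n$. Declare the instances of $\delta_n$ admissible for the $n$-th rule.

The labelled system is over the set of all labelled variants of paths in $\Pi$. Labels do not affect the graph, so this set is positive. The labelled reduction is an infinite reduction of the restriction just defined. Lemma~\ref{lem:restricted} thus gives a chain $(\rho_i',\gamma_i')_{i\in\mathbb N}$ of the labelled system.

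Let $\rho_i'$ arise from the rule of step $n_i$. The head of its right-hand side carries a label $(n_i,o_i)$. Marked symbols are constructors, so the left-hand side of $\rho_{i+1}'$ has the same head. By construction, $(n_i,o_i)$ is then the label of the head of the redex of step $n_{i+1}$. So step $n_i$ calls step $n_{i+1}$ through $o_i$, and in particular $n_i<n_{i+1}$.

Now erase the labels. If $\gamma'$ is admissible for the $n$-th rule, then $\ell^n\gamma'$ erases to an instance of the redex of step $n$. This instance has the form $\ell\gamma$, where $\gamma$ agrees with the erasure of $\gamma'$ on the fixed occurrences, and $r^n\gamma'$ erases to $r\gamma$. So the connecting reductions erase to $\Rules$-reductions.

Erasure also preserves $\unrhd_A$ and respect for conditions. After its conditions are shrunk to a minimal set, $\rho_i'$ therefore yields a static DP $\rho_i$ of $\Rules$ that stems from the rule of step $n_i$ and from $o_i$. The instances of the two sides of $\rho_i'$ erase to instances of the two sides of $\rho_i$ under a common substitution $\gamma_i$. Thus $(\rho_i,\gamma_i)_{i\in\mathbb N}$ is a static chain realised by the given reduction. Conversely, a reduction that realises a chain has infinitely many steps.

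For the last claim, assume that $\Rules$ is left-linear and that no defined symbol occurs in an argument of a left-hand side. Then $\ell^n$ has the same arguments as $\ell$, up to the names of unused meta-variables, which we may keep unchanged. Extend a projection $\nu$ to labelled symbols by ignoring the labels. A subpattern of an argument contains no defined symbol, and labelling preserves the form $Z[\vec t\,]\ \vec s$. So if $\rho_i$ satisfies one of the two conditions of Thm.~\ref{thm:subterm}, then $\rho_i'$ satisfies the same one. It remains to apply that theorem to the labelled chain or to a tail of it.
\end{proof}

\end{document}
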